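# A short proof of the exact codegree threshold for $K_4^3-2e$ tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, DeBiasio and Nagle determined the minimum codegree that forces a large 3-graph to have a perfect tiling by $K_4^3-2e$. We give a short deterministic proof, valid for all $n\ge 10^9$ divisible by 4. The only outside result used for the upper bound is Hall's marriage theorem.

## 1. Introduction

Let $D=K_4^3-2e$ be the 3-graph with four vertices and two edges. In a 3-graph $G$, a vertex $v$ is a *neighbour* of a pair $ab$ if $abv$ is an edge. We write $N(ab)$ for the set of neighbours of $ab$, and $\delta_2(G)$ for the minimum of $|N(ab)|$ over all pairs. For $n=4k$, let $t(n,D)$ be the least $d$ such that every $n$-vertex 3-graph with $\delta_2(G)\ge d$ contains $k$ vertex-disjoint copies of $D$.

**Theorem 1.** *Let $n=4k\ge 10^9$. Then $t(n,D)=k$ if $k$ is odd, and $t(n,D)=k+1$ if $k$ is even.*

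### Previous work

Kühn and Osthus [5] proved that $t(n,D)=(1+o(1))n/4$. Mycroft [7] found the asymptotic thresholds for all complete $r$-partite $r$-graphs.

Czygrinow, DeBiasio and Nagle [1] proved Theorem 1 for sufficiently large $n$. When $G$ has a $D$-free set of nearly $3n/4$ vertices, they build four successive partial tilings, the last using Pikhurko's theorem [8] on perfect matchings in 4-partite 4-graphs. Otherwise they combine an exchange argument with the absorbing method of Rödl, Ruciński and Szemerédi (see [9]). Their absorbing set comes from Erdős's supersaturation theorem and a random selection.

Gao, Han and Zhao [2] extended the exact result to all higher uniformities. They use lattice-based absorption, weak hypergraph regularity and a separate extremal analysis. I know of no other proof of the exact result.

### What is new

The contribution is the proof, which also gives an explicit bound on $n$. As in [1], there are two cases, according to the size of the largest $D$-free set. Three observations remove most of the work.

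1. **One exact inequality serves both cases.** The exchange move in Lemma 3 comes from [1, Lemma 3.1], where it gives an approximate result for one case. We include the uncovered vertices in the resulting $D$-free set and count with no error term. The inequality obtained is sharp enough to give the exact threshold.

2. **Atypical vertices need no separate treatment.** In the near-extremal case we set aside the vertices of high degree, as in [1], but then take an *unrestricted* maximum tiling of the rest. Its uncovered set is again a large $D$-free set, so all its pairs behave well. One application of Hall's theorem replaces the remaining three partial tilings and Pikhurko's theorem.

3. **It is enough to absorb single vertices.** Our absorbers need not be tileable themselves, and they can be built greedily by pigeonhole. This removes supersaturation and the probabilistic argument. Absorbing structures of logarithmic size already appear in [9], and the vertex swap we use is in the spirit of Lo and Markström [6].

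## 2. Notation and reduction

A *tile* is a set of four vertices spanning at least two edges, that is, the vertex set of a copy of $D$. A *tiling* is a family of disjoint tiles. A *maximum tiling in $U$* is a tiling with as many tiles as possible, all contained in $U$. A set is *tileable* if it can be partitioned into tiles. We write $A+u$ for $A\cup\{u\}$, and say that $u$ *completes* a triple $\tau$ if $\tau+u$ is a tile.

A set is *sparse* if it contains no tile. Equivalently, each pair in the set has at most one neighbour in the set. The vertices of $U$ left uncovered by a maximum tiling in $U$ form a sparse set.

**Theorem 2.** *Let $G$ be a 3-graph on a set $V$ of $n=4k\ge10^9$ vertices, with $\delta_2(G)\ge k$. Then $V$ is tileable or contains a sparse set of size $3k+1$.*

*Proof of Theorem 1 from Theorem 2.* Suppose that $\delta_2(G)\ge k$ and $V$ is not tileable. Let $Z$ be a sparse set of size $3k+1$. Only $k-1$ vertices lie outside $Z$, so every pair in $Z$ has exactly $k$ neighbours, exactly one of them in $Z$. Thus $\delta_2(G)=k$. Moreover, the edges inside $Z$ through a fixed vertex pair up the other $3k$ vertices of $Z$, so $k$ is even. This proves both upper bounds.

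The lower bounds use the constructions in [1]. Take all triples meeting a fixed set $A$ of $k-1$ vertices. This gives $\delta_2=k-1$. If $k$ is even, then $3k+1\equiv1\pmod 6$. By Kirkman's theorem [4], there is then a Steiner triple system on $V\setminus A$, that is, a family of triples covering each pair exactly once. Adding it gives $\delta_2=k$. In both constructions every tile meets $A$, so $V$ is not tileable. ∎

It remains to prove Theorem 2. Fix $G$ as in its statement, and **define $m$ so that a largest sparse set has $3k+1-m$ vertices**. We may assume that $m\ge1$, and must show that $V$ is tileable.

The plan is the same in both cases. We reserve a set of vertices, take a maximum tiling of the rest, and use the reserve to cover what is left.

## 3. The exchange inequality

**Lemma 3.** *Let $S\subseteq V$. Suppose that a maximum tiling in $V\setminus S$ has $q$ tiles and leaves at least $160$ vertices of $V\setminus S$ uncovered. Then*
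$$m\le 7\,(|S|+q+1-k).$$
*In particular,* (a) $|S|+q\ge k$, *and* (b) $m\le 7|S|$.

*Proof.* Let $\mathcal M$ be the tiling, let $W\subseteq V\setminus S$ be its uncovered set, and put $w=|W|$. Call a covered vertex *heavy* if it is a neighbour of more than $\frac18\binom w2$ pairs in $W$. Since $w\ge160$, we have $\frac18\binom w2\ge10(w-1)$. So after deleting at most nine vertices from $W$, a heavy vertex is still a neighbour of more than $w-1$ of the remaining pairs. Two of these pairs intersect. Hence:

$$\text{a heavy vertex completes a triple in $W$ avoiding any nine given vertices.}\tag{1}$$

Mark one heavy vertex in each tile of $\mathcal M$ that has one. Call the other tiles *light*, and let $\ell$ be their number. Let $Z$ consist of $W$ and the unmarked vertices of the tiles that are not light.

We claim that $Z$ is sparse. Suppose that $K\subseteq Z$ is a tile, and that it meets $j$ tiles of $\mathcal M$, where $0\le j\le4$. Replace these $j$ tiles by $K$. Then use (1) to put their $j$ marked vertices, one at a time, into new tiles with three unused vertices of $W$. This is possible because, before each step, at most $(4-j)+3(j-1)\le9$ vertices of $W$ are in use. The result is a larger tiling in $V\setminus S$, a contradiction.

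Now $V$ is partitioned into $S$, the $q-\ell$ marked vertices, the $4\ell$ vertices of light tiles, and $Z$. A pair in $W$ has at most one neighbour in $Z$. Averaging the number of neighbours over all pairs in $W$ gives
$$k\le |S|+(q-\ell)+\frac{4\ell}{8}+1.$$
With $d=|S|+q+1-k$, this says that $\ell\le2d$. Therefore
$$3k+1-m\ \ge\ |Z|\ =\ 4k-|S|-q-3\ell\ =\ 3k+1-d-3\ell\ \ge\ 3k+1-7d,$$
so $m\le7d$. Since $m\ge1$, the integer $d$ is at least 1, which is (a). Since $q\le k-1$, we have $d\le|S|$, which gives (b). ∎

## 4. The case $m\le k/100$

Consider a sparse set of size at least $3k+1-j$. At most $k-1+j$ vertices lie outside it, and each of its pairs has at least $k-1$ neighbours among them. A common neighbour of two pairs of a triple completes that triple. Hence:

> **(2)** In a sparse set of size at least $3k+1-j$, each pair has all but at most $j$ outside vertices as neighbours, and each triple is completed by all but at most $2j$ outside vertices.

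**The reserve.** Let $Z$ be a sparse set of size $3k+1-m$. Fix $80m$ disjoint triples in $Z$, called *test triples*. Let $X$ be the set of vertices outside $Z$ that complete at least $40m$ test triples, and let $Y=V\setminus(X\cup Z)$. By (2), each test triple fails to be completed by at most $2m$ vertices of $Y$. Thus $40m|Y|\le80m\cdot2m$, and so $|Y|\le4m$.

**The maximum tiling.** Take a maximum tiling $\mathcal M$ in $V\setminus X$, with $q$ tiles and uncovered set $W\subseteq V\setminus X$. Each tile meets $Y$, because $Z$ is sparse. So $q\le|Y|\le4m$, and $\mathcal M$ covers at most $12m$ vertices of $Z$. Consequently:

- $W$ is a sparse set of size at least $3k+1-13m\ge160$;
- each $x\in X$ completes at least $28m$ test triples contained in $W$.

Put $s=|X|+q-k$. Lemma 3(a) gives $s\ge0$, and also $s\le|X|+|Y|-k=m-1$. We have
$$|W|=4k-|X|-4q=2s+3(|X|-2s)$$
and
$$|X|-2s=k-q-s\ge k-5m\ge80m.$$
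We can therefore partition $W$ into $s$ pairs and $|X|-2s$ triples, so that every test triple contained in $W$ is one of the parts.

**The matching.** Give each triple of this partition one *slot* and each pair two slots. There are $|X|$ slots in all. Join $x\in X$ to the slot of a triple if $x$ completes it, and to both slots of a pair if $x$ is a neighbour of it.

Each $x\in X$ is joined to at least $28m$ slots. By (2) applied to $W$, each slot is joined to all but at most $26m$ vertices of $X$. So a nonempty subset of $X$ of size at most $26m$ is joined to at least $28m$ slots, and any larger subset is joined to every slot. By Hall's theorem [3], there is a perfect matching between $X$ and the slots.

This matching extends every pair and triple of the partition to a tile. Together with $\mathcal M$, these tiles partition $V$. ∎

## 5. The case $m>k/100$

**Lemma 4.** *For every $S\subseteq V$ with $|S|\le n/100$, there is a set $A\subseteq V\setminus S$ with $|A|\le25\ln n$ and $|A|\equiv3\pmod4$ such that $A+u$ is tileable for every $u\in V\setminus(S\cup A)$.*

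*Proof.* Choose a pair $p$ outside $S$ and extend it to an edge $e$ disjoint from $S$. Start with $A=e$. We add tiles to $A$ one at a time, each taken from the current set $U=V\setminus(S\cup A)$.

Call $u\in U$ *unserved* if $A+u$ is not tileable. Adding a tile creates no new unserved vertices. We show that, as long as $|A|\le25\ln n$, some tile eliminates at least one sixth of the unserved vertices. This suffices: none remain after at most $6\ln n$ steps, and $3+24\ln n\le25\ln n$.

Since $|S\cup A|<n/20$, every pair has more than $n/5$ neighbours in $U$. Let $B=N(p)\cap U$, so that $|B|>n/5$ and every vertex of $B$ completes $e$. Consider the ordered pairs $(a,b)\in U\times B$ with $a\ne b$. Call $(a,b)$ *good* if there are $b'\in B\setminus\{a,b\}$ and $c\in U$ such that $abc$ and $ab'c$ are edges.

For a good pair, $T=\{a,b,b',c\}$ is a tile. After adding $T$ to $A$, no vertex of $N(ab)$ is unserved. Indeed, for $u\in N(ab)\cap(U\setminus T)$, the set $e\cup T\cup\{u\}$ splits into the two tiles
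$$e+b'\qquad\text{and}\qquad\{a,b,c,u\},$$
and the rest of $A$ is a disjoint union of tiles.

It remains to choose the good pair. For fixed $a$, the sets $N(ab)\cap U$ for which $(a,b)$ is not good are pairwise disjoint, so there are at most four of them. Hence at most $4n$ pairs are not good.

Each unserved vertex $u$ lies in $N(ab)$ for at least $(|B|-1)n/5$ pairs $(a,b)$: choose $b\in B\setminus\{u\}$ and then $a\in N(ub)\cap U$. The number of good pairs among these is at least
$$\frac{(|B|-1)n}{5}-4n\ \ge\ \frac{|B|n}{6},$$
since $|B|\ge126$. There are at most $|B|n$ pairs in all. By averaging, for some good pair $(a,b)$ the set $N(ab)$ contains at least one sixth of the unserved vertices. ∎

Now suppose that $m>k/100=n/400$. Since $n\ge10^9$, we have $160\cdot25\ln n\le n/10^4$. So we can apply Lemma 4 repeatedly to obtain disjoint sets $A_1,\dots,A_{160}$, with union $S$, such that $A_i+u$ is tileable for every $i$ and every $u\notin S$. Here $|S|$ is divisible by 4, and $7|S|\le7n/10^4<m$.

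By Lemma 3(b), a maximum tiling in $V\setminus S$ leaves fewer than $160$ vertices of $V\setminus S$ uncovered. Their number is divisible by 4. Discard tiles until exactly $160$ vertices $u_1,\dots,u_{160}$ of $V\setminus S$ are uncovered. Each set $A_i+u_i$ is tileable, and hence so is $V$.

This completes the proof of Theorem 2, and with it Theorem 1. ∎
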